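\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathfrak{R}}

\begin{document}
\title{Comparison of optimal ranges for Hardy type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hardy type operators whose optimal range among rearrangement invariant spaces coincides, on every domain, with the optimal range among monotone Riesz-Fischer spaces. The Hardy operator is one of them, with sharp equivalence constant $2$, while its adjoint is not. For the Hardy operator we also decide when monotonicity can be dropped, and which Lorentz spaces are optimal domains. This answers in the negative two questions of Soria and Tradacete.
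\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the smallest space into which the Hardy operator
$$
Sf(t)=\frac1t\int_0^tf(r)\,dr,
$$
or a related operator, maps a given rearrangement invariant (r.i.) space $X$, and with the way this space depends on the category in which it is sought.

For the operators $T$ of a class $\mathcal H$, which contains $S$, its adjoint $S'$ and their products, Soria and Tradacete \cite[Theorems 3.2 and 3.3]{ST} constructed two optimal ranges. The first one, $\RR[T,X]$, is optimal among r.i.\ spaces with the Fatou property, and is defined by duality. The second one, $\RR[T,X]_0$, is optimal among monotone Riesz-Fischer spaces, and is defined by majorization. The distinction goes back to Bennett's work on the Hausdorff-Young inequality \cite{Be}. In \cite{ST} the two spaces are shown to agree exactly when the second has the Fatou property. This is verified there for a rank one example, and for $T=S$ when $X$ is a Marcinkiewicz space or $S$ is bounded on $X$. The duality construction has since been carried out for many other operators \cite{EMMP,Ko,Mi,Ta}, and optimal domains for Orlicz targets are described in \cite{GKS}. For the Calder\'on operator $SS'$, the optimal quasi-Banach range was found in \cite{STZ1}, and the optimal Banach range on $\Lambda_\varphi$ in \cite{STZ2}, under an integral condition on $\varphi$.

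Our main results are in Sections~\ref{sec3} and \ref{sec4}. Theorem~\ref{main} gives a necessary and sufficient condition, in terms of the kernel of $T\in\mathcal H$, for the equality $\RR[T,X]_0=\RR[T,X]$ to hold for every $X$. Theorem~\ref{hardy} describes the relation between the two spaces for all the products $S^n(S')^m$. In particular, whenever the optimal range of $S$ on $X$ exists, we obtain
$$
\|f\|_{\RR[S,X]}\le\|f\|_{\RR[S,X]_0}\le2\|f\|_{\RR[S,X]},
$$
and the constant $2$ cannot be improved. For $S'$ and $SS'$ the two spaces can be different.

In Section~\ref{sec5} we remove the monotonicity assumption on the target. Theorem~\ref{nomono} shows that $\RR[S,X]$ is optimal among all symmetric Banach function spaces if and only if $X$ is dense in it, and gives a corresponding criterion for $SS'$.

Finally, Section~\ref{sec6} deals with two questions left open in \cite[Section 6]{ST}. The first is whether every $X$ is the optimal domain for its own optimal range. The second, raised in \cite{ST2}, is whether every Lorentz space $\Lambda_\varphi$ with $\varphi(t)\gtrsim t\log(1+1/t)$ is a restricted type space $R(X)$. We prove that $\Lambda_\varphi$ has either property if and only if $\varphi(t)/t$ is equivalent to a convex function of $\log t$. Both questions therefore have a negative answer.

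\section{Terminology}\label{sec2}

Our notation is that of \cite{BS}, and references to \cite{ST} are to its arXiv version. Functions are defined on $(0,\infty)$, and \emph{decreasing} means nonnegative and nonincreasing. We write $f^*$ for the decreasing rearrangement of $f$, $\lambda_f$ for its distribution function, and $f\prec g$ if $\int_0^tf^*\le\int_0^tg^*$ for all $t>0$. Simple functions have support of finite measure.

\begin{definition}
A Banach space $Y$ with continuous embeddings $L^1\cap L^\infty\subset Y\subset L^1+L^\infty$ is an r.i.\ Riesz-Fischer space if $g\in Y$ and $f^*\le g^*$ imply $f\in Y$ and $\|f\|_Y\le\|g\|_Y$. It is monotone if the same conclusion holds whenever $f\prec g$. It is an r.i.\ space if it has the Fatou property.
\end{definition}

An r.i.\ space $X$ is monotone, and $X''=X$ isometrically, where $X'$ is the associate space. The Lorentz space of a quasiconcave function $\varphi$ is given by $\|f\|_{\Lambda_\varphi}=\int_0^\infty\varphi(\lambda_f(r))\,dr$, with $\varphi(0)=0$. Up to equivalence, $\varphi$ may be taken concave.

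\begin{definition}[\cite{ST}]
A linear operator $T:L^1\cap L^\infty\to L^1+L^\infty$, with associate operator $T'$, is of class $\mathcal H$ if it preserves decreasing functions, $Tf\prec Tf^*$ for every $f$, and $\chi_{(0,t)}\prec T\chi_{(0,t)}$ for every $t>0$.
\end{definition}

For such an operator we put
$$
k_t=T'\chi_{(0,t)},\qquad K(t,u)=\int_0^uk_t=\int_0^tT\chi_{(0,u)}.
$$
Testing $Tf\prec Tf^*$ on $f=\chi_E\operatorname{sign}k_t$ gives $\int_E|k_t|\le\int_0^{|E|}k_t$, so $k_t$ is decreasing. Hence $K$ is positive, and it is concave and increasing in each variable.

We call an r.i.\ space $X$ \emph{admissible} if $k_1\in X'$. Then $k_t\in X'$ for all $t$, since $k_t\prec\max\{1,t\}k_1$. Admissibility is equivalent to the boundedness of $T:X\to L^1+L^\infty$ \cite[Proposition 3.7]{ST}. For decreasing $g\in X$ we write
$$
G_g(t)=\int_0^\infty gk_t=\int_0^tTg.
$$

Let $\mathcal Q$ be the cone of nonnegative concave functions on $(0,\infty)$, with the topology of pointwise convergence. For admissible $X$ and $F\in\mathcal Q$ define
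$$
N(F)=\sup\frac{\sum_ia_iF(t_i)}{\|\sum_ia_ik_{t_i}\|_{X'}},\qquad
N_0(F)=\inf\{\|g\|_X: g\text{ decreasing},\ F\le G_g\},
$$
where the supremum runs over finite families of numbers $a_i,t_i>0$. Both functionals are monotone and sublinear, and $N\le N_0$. Moreover, $N$ is lower semicontinuous and $N_0$ is countably subadditive.

The spaces $\RR=\RR[T,X]$ and $\RR_0=\RR[T,X]_0$ of \cite{ST} are given by the norms
$$
\|f\|_{\RR}=N(F),\qquad\|f\|_{\RR_0}=N_0(F),\qquad\text{where }F(t)=\int_0^tf^*.
$$
(In \cite{ST} the first supremum is taken over all decreasing test functions. By monotone convergence, simple ones suffice.) Among the spaces into which $T$ maps $X$ boundedly, $\RR$ is the smallest r.i.\ space and $\RR_0$ is the smallest monotone r.i.\ Riesz-Fischer space \cite[Theorems 3.2 and 3.3]{ST}. The functions $F$ that arise in this way are the elements of $\mathcal Q$ with $F(0^+)=0$.

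Every function in $\mathcal Q_1=\{W\in\mathcal Q:W(1)=1\}$ lies between $\min\{1,t\}$ and $\max\{1,t\}$, and $\mathcal Q_1$ is compact and metrizable.

\begin{definition}
Let $W_u(t)=K(t,u)/K(1,u)$. The set $\mathcal W(T)\subset\mathcal Q_1$ of limit profiles of $T$ consists of the limit points of $W_u$ as $u\to0$ and, in case $K(1,\infty)=\infty$, also of those as $u\to\infty$.
\end{definition}

Our counterexamples will come from the following construction.

\begin{lemma}\label{space}
Let $(g_j)$ be nonzero decreasing functions with $\sup_jG_{g_j}(1)<\infty$. There is an admissible space $X$ such that
$$
\|h\|_{X'}=\sup_j\int_0^\infty h^*g_j.
$$
If $G_{g_j}\to V$ pointwise, then $N(V)\le1$ for this space.
\end{lemma}

\begin{proof}
Since $k_1\ge\delta\chi_{(0,\delta)}$ for some $\delta>0$, we have $\sup_j\int_0^tg_j<\infty$ for each $t$. Thus the formula defines an r.i.\ space, which contains $k_1$. Let $X$ be its associate. Then $N(G_{g_j})\le\|g_j\|_X\le1$, and $N$ is lower semicontinuous.
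\end{proof}

\section{The two optimal ranges for operators of class $\mathcal H$}\label{sec3}

Throughout this section $T$ is of class $\mathcal H$. We first show that the two norms agree on a large set of functions.

\begin{lemma}\label{finite}
Let $X$ be admissible, and let $\psi$ be the fundamental function of $\RR$.
\begin{enumerate}[(i)]
\item If $F\in\mathcal Q$, $N(F)<1$ and $A\subset(0,\infty)$ is finite, there is a decreasing $g$ with $\|g\|_X\le1$ and $F\le G_g$ on $A$.
\item If $f^*(\infty)=0$ and $\int_0^\infty\psi(\lambda_f(r))\,dr<\infty$, then $\|f\|_{\RR_0}=\|f\|_{\RR}<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(i)} Let $A=\{t_1,\dots,t_d\}$. Consider the convex set of those $y\in\mathbb R^d$ such that $y_i\le G_g(t_i)$ for all $i$, for some decreasing $g$ with $\|g\|_X\le1$. If $(F(t_i))_i$ is not in this set, it is separated from it by a nonzero vector $(a_i)$, necessarily with $a_i\ge0$. As $\sum a_ik_{t_i}$ is decreasing,
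$$
0<\Big\|\sum a_ik_{t_i}\Big\|_{X'}=\sup_{g\downarrow,\ \|g\|_X\le1}\sum a_iG_g(t_i)\le\sum a_iF(t_i),
$$
which contradicts $N(F)<1$.

\textit{(ii)} Suppose first that $f$ is simple. Then $F(t)=\int_0^tf^*$ is piecewise linear and eventually constant. Since $G_g\in\mathcal Q$, the inequality $F\le G_g$ need only be checked at the corners of $F$. Hence the two norms of $f$ agree, by (i).

In general, fix $q>1$ and put $v_j=(q^{j+1}-q^j)\chi_{\{f^*>q^j\}}$ for $j\in\mathbb Z$. Then
$$
f^*\le\sum_jv_j\le qf^*,\qquad\sum_j\|v_j\|_{\RR_0}\le q\int_0^\infty\psi(\lambda_f(r))\,dr<\infty.
$$
The partial sums are simple, so $\|f\|_{\RR_0}\le q\|f\|_\RR+\sum_{|j|>J}\|v_j\|_{\RR_0}$ for every $J$. Let $J\to\infty$ and $q\to1$.
\end{proof}

The next result shows that the limit profiles are the only obstruction to equality.

\begin{proposition}\label{decomp}
Let $X$ be admissible and let $F\in\mathcal Q$ satisfy $N(F)\le1$. There are a decreasing $g$ with $\|g\|_X\le1$ and a finite positive measure $\mu$ on $\mathcal W(T)$ such that
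$$
F\le G_g+V,\qquad\text{where }V=\int_{\mathcal W(T)}W\,d\mu(W)\text{ satisfies }N(V)\le1.
$$
In particular,
\begin{equation}\label{split}
N_0(F)\le1+N_0(\min\{F,V\}).
\end{equation}
If $k_1$ has absolutely continuous norm in $X'$, then $V=0$, and so $\RR_0=\RR$ isometrically.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{finite}(i) to $(1-1/j)F$ and to finite sets increasing to the positive rationals. This gives decreasing functions $g_j$ with $\|g_j\|_X\le1$ and $\liminf_jG_{g_j}\ge F$ at every rational point.

Let $I=(0,\infty)$ if $K(1,\infty)=\infty$, and $I=(0,\infty]$ otherwise. In the first case $g_j(\infty)=0$. In both cases we can write
$$
g_j=\int_I\frac{\chi_{(0,u)}}{K(1,u)}\,d\rho_j(u),\qquad G_{g_j}=\int_IW_u\,d\rho_j(u),
$$
with positive measures $\rho_j$ of mass $G_{g_j}(1)\le\|k_1\|_{X'}$. The map $u\mapsto W_u$ is continuous on $I$. We identify $I$ with its graph, and let $Z$ be the closure of this graph in the compact metrizable space $[0,\infty]\times\mathcal Q_1$. The points of $Z\setminus I$ are pairs $(u,W)$ with $u\notin I$ and $W\in\mathcal W(T)$.

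Along a subsequence, $\rho_j$ converges weak$^*$ to a measure $\rho$ on $Z$. Put
$$
g=\int_I\frac{\chi_{(0,u)}}{K(1,u)}\,d\rho(u),
$$
and let $\mu$ be the projection of $\rho|_{Z\setminus I}$ on $\mathcal W(T)$. Since $(u,W)\mapsto W(t)$ is continuous, $G_{g_j}\to G_g+V$ pointwise. Thus $F\le G_g+V$ on the rationals, and hence everywhere. Also $N(V)\le N(G_g+V)\le1$.

For fixed $s$, the function $\chi_{(s,\infty]}(u)/K(1,u)$ is bounded on $Z$, vanishes on $Z\setminus I$, and is continuous except at $u=s$. Therefore $g_j(s)\to g(s)$ for all but countably many $s$, and $\|g\|_X\le1$ by the Fatou property. Inequality \eqref{split} follows from $F\le G_g+\min\{F,V\}$.

Finally, the $g_j$ are uniformly bounded on each interval $[\delta,1/\delta]$. If $k_1$ has absolutely continuous norm, the integrals of $g_jk_1$ off this interval tend to $0$ with $\delta$, uniformly in $j$. So $G_{g_j}(1)\to G_g(1)$, that is, $V(1)=0$.
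\end{proof}

\begin{theorem}\label{main}
For an operator $T$ of class $\mathcal H$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\RR[T,X]_0=\RR[T,X]$, with equivalent norms, for every admissible $X$.
\item There is a constant $C$ such that each $W\in\mathcal W(T)$ satisfies
$$
W(t)\le CK(t,1)
$$
for all $t\ge1$, and also for all $t<1$ in case $W(0^+)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(ii)\Rightarrow(i)$ By the open mapping theorem, it is enough to prove that $\RR\subset\RR_0$. Let $\|f\|_\RR\le1$, put $F(t)=\int_0^tf^*$, and take $V$ and $\mu$ from Proposition~\ref{decomp}. By \eqref{split}, we must show that $N_0(\min\{F,V\})<\infty$. Note that $K(\cdot,1)=G_{\chi_{(0,1)}}$.

If $V(0^+)=0$, then $W(0^+)=0$ for $\mu$-almost every $W$. Hence $V\le CV(1)K(\cdot,1)$, and we are done.

If $V(0^+)>0$, then $\psi(u)=N(\min\{\cdot,u\})\le u/V(0^+)$. So $f^*\chi_{(0,1)}\in\RR_0$ by Lemma~\ref{finite}(ii). It remains to observe that
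$$
\min\{F(t),V(t)\}\le\int_0^tf^*\chi_{(0,1)}+CV(1)K(t,1),\qquad t>0.
$$

$(i)\Rightarrow(ii)$ Suppose that (ii) fails. Then there are $V_j\in\mathcal W(T)$ and $t_j>0$, $j\ge1$, with $V_j(t_j)\ge4^jK(t_j,1)$, and such that either $t_j\ge1$ for all $j$, or $V_j(0^+)=0$ for all $j$. Put $V=\sum_j2^{-j}V_j\in\mathcal Q_1$. Let $F(t)=\min\{t,V(t)\}$ in the first case, and $F=V$ in the second. In both cases $F\in\mathcal Q$ and
$$
F(0^+)=0,\qquad F\le V,\qquad F(t_j)=V(t_j)\ge2^jK(t_j,1).
$$
We will construct an admissible $X$ for which $N(F)\le1$ and $N_0(F)=\infty$.

For each $j$ choose numbers $u_{j,i}$ such that, as $i\to\infty$, we have $W_{u_{j,i}}\to V_j$ and either $u_{j,i}\to0$ or $K(1,u_{j,i})\to\infty$. Set
$$
g_i=\sum_{j\le i}2^{-j}\frac{\chi_{(0,u_{j,i})}}{K(1,u_{j,i})}.
$$
Then $G_{g_i}(1)\le1$. Since $W_u(t)\le\max\{1,t\}$ and $\chi_{(0,u)}(s)/K(1,u)\le1/K(1,s)$, dominated convergence gives $G_{g_i}\to V$ and $g_i\to0$ pointwise. Also $G_{g_i}\le C_iK(\cdot,1)$ for some constants $C_i$, because $K(t,u)\le\max\{1,u\}K(t,1)$.

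We now select points $\tau_l\in\{t_j\}$ and a subsequence, still called $(g_i)$, such that
\begin{equation}\label{hump}
K(\tau_l,1)\le\frac{V(\tau_l)}{l},\qquad G_{g_i}(\tau_l)\le2V(\tau_l)\qquad\text{for all }i,l.
\end{equation}
Once $g_1,\dots,g_{l-1}$ have been selected, take $\tau_l=t_j$ with $2^j\ge\max\{l,C_1,\dots,C_{l-1}\}$. Then take $g_l$ so far along the sequence that $G_{g_l}\le2V$ at $\tau_1,\dots,\tau_l$.

Let $X$ be the space given by Lemma~\ref{space} for this subsequence. Then $N(F)\le N(V)\le1$. By \eqref{hump}, the decreasing functions $h_l=k_{\tau_l}/V(\tau_l)$ satisfy $\|h_l\|_{X'}\le2$ and $\int_0^1h_l\le1/l$. In particular, $h_l\to0$ pointwise. We claim that
\begin{equation}\label{null}
\lim_{l\to\infty}\int_0^\infty gh_l=0\qquad\text{for every decreasing }g\in X.
\end{equation}
This will finish the proof, since $F\le G_g$ would give $\int gh_l\ge F(\tau_l)/V(\tau_l)=1$.

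To prove \eqref{null}, assume $\|g\|_X<1$. As $g_i\to0$ pointwise, the finite number $c=\limsup_i\int_0^ug_i$ does not depend on $u$. For each finite set $A$ there is a convex combination $\gamma$ of the $g_i$ with $\int_0^ug\le\int_0^u\gamma$ for $u\in A$. Otherwise, separation as in Lemma~\ref{finite}(i) would give a nonzero decreasing simple $h$ with $\|h\|_{X'}=\sup_i\int hg_i\le\int hg$, which is impossible. Let $A$ increase to the positive rationals, and pass to a subsequence along which each coefficient of $\gamma$ converges. We obtain $\alpha_i\ge0$ with $\sum\alpha_i\le1$ and
$$
\int_0^ug\le\sum_i\alpha_i\int_0^ug_i+c,\qquad u>0.
$$
Hence $g\prec g_0+\sum\alpha_ig_i$, where the decreasing function $g_0\in L^1$ is defined by $\int_0^ug_0=\min\{c,\int_0^ug\}$. By Hardy's lemma \cite[Proposition II.3.6]{BS},
$$
\int gh_l\le\int g_0h_l+\sum_i\alpha_i\int g_ih_l.
$$
The last sum tends to $0$, because $\int g_ih_l\le\min\{2,C_i/l\}$. If $c=0$, then $g_0=0$. If $c>0$, then $c\,h_l(\delta)\le\limsup_i\int_0^\delta g_ih_l\le2$ for every $\delta>0$. So the $h_l$ are uniformly bounded, and $\int g_0h_l\to0$ by dominated convergence.
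\end{proof}

\begin{example}
For $0<a,b<1$ consider
$$
P_af(t)=\int_0^1f(tx)x^{a-1}\,dx,\qquad Q_bf(t)=\int_1^\infty f(tx)x^{b-1}\,dx.
$$
The operators $P_a$ and $P_a+Q_b$ are of class $\mathcal H$, and for both of them $K(t,u)=tK(1,u/t)$.

For $P_a$, the function $K(1,u)$ is bounded, and is asymptotic to a multiple of $u^a$ at $0$. The only profile is $t^{1-a}$, while $K(t,1)=t/a$ for $t\le1$. Thus Theorem~\ref{main}(ii) fails. Explicitly, $t^{-a}$ belongs to $\RR[P_a,L^{1/a,1}]$, but not to $\RR[P_a,L^{1/a,1}]_0$, since $P_ag(t)=o(t^{-a})$ at $0$ for every $g\in L^{1/a,1}$.

For $P_a+Q_b$ the profiles are $t^{1-a}$ and $t^{1-b}$. Moreover, $K(t,1)\approx t^{1-b}$ for $t\le1$, and $K(t,1)\approx t^{1-a}$ for $t\ge1$. So the two optimal ranges agree for every admissible $X$ if and only if $a\le b$.
\end{example}

\section{The Hardy operator and its iterates}\label{sec4}

Let $S'f(t)=\int_t^\infty f(s)\,ds/s$, and let $T=S^n(S')^m$ with $n,m\ge0$ and $n+m\ge1$. This operator is of class $\mathcal H$ \cite[Example 2.6]{ST} and commutes with dilations. Hence $k_t(s)=k_1(s/t)$ and $K(t,u)=t\kappa(u/t)$, where $\kappa=K(1,\cdot)$.

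Recall that $SS'=S'S=S+S'$. Thus, if $n,m\ge1$, then $T'=(S')^nS^m$ is the sum of $(S')^n$, $S^m$ and positive multiples of lower powers of $S'$ and $S$. For $j\ge1$,
$$
(S')^j\chi_{(0,1)}(s)=\frac{(\log^+(1/s))^j}{j!},\qquad
S^j\chi_{(0,1)}(s)=\min\Big\{1,\frac1s\Big\}\sum_{i=0}^{j-1}\frac{(\log^+s)^i}{i!}.
$$
Therefore, in all cases,
\begin{equation}\label{kappa}
\kappa(u)\sim\frac{u\log^n(1/u)}{n!}\quad(u\to0),\qquad\kappa(u)\sim\frac{\log^mu}{m!}\quad(u\to\infty).
\end{equation}
It follows that $W_u(t)\to1$ as $u\to0$ and, if $m\ge1$, that $W_u(t)\to t$ as $u\to\infty$. So $\mathcal W(T)=\{1\}$ if $m=0$, and $\mathcal W(T)=\{1,t\}$ if $m\ge1$.

The same formulas give $k_t(s)\le C(1+\log t)^n(1+k_1(s))$ for $t\ge1$. Hence, for decreasing $v$,
\begin{equation}\label{large}
G_v(t)\le C(1+\log t)^n\big(G_v(1)+\|v\|_1\big),\qquad t\ge1.
\end{equation}

\begin{theorem}\label{hardy}
Let $T=S^n(S')^m$, with $n+m\ge1$, and let $X$ be admissible.
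\begin{enumerate}[(i)]
\item If $m=0$, then $\RR[T,X]_0=\RR[T,X]$.
\item If $m\ge1$, then $\RR[T,X]_0=\{f\in\RR[T,X]:f^*(\infty)=0\}$. This is a proper subspace of $\RR[T,X]$ for $X=\Lambda_\kappa$.
\item In both cases, every $f\in\RR[T,X]_0$ satisfies
$$
\|f\|_{\RR[T,X]}\le\|f\|_{\RR[T,X]_0}\le2\|f\|_{\RR[T,X]}.
$$
For each $T$, no constant smaller than $2$ is valid for all $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\|f\|_\RR\le1$ and $F(t)=\int_0^tf^*$. If $m\ge1$, assume also that $f^*(\infty)=0$. Proposition~\ref{decomp} gives $V(t)=c+dt$, with $c,d\ge0$, $N(V)\le1$, and $d=0$ if $m=0$. Write $\min\{F(t),V(t)\}=\int_0^tf_1$, with $f_1$ decreasing. Then $f_1(\infty)=0$ and $\|f_1\|_\RR\le1$.

From $N(V)\le1$ we get $c\,\psi(u)\le u$ and $d\,\psi(u)\le1$. Moreover,
$$
\int_d^\infty\lambda_{f_1}(r)\,dr=\sup_{t>0}\Big(\int_0^tf_1-dt\Big)\le c.
$$
Splitting the integral at $r=d$, we find $\int_0^\infty\psi(\lambda_{f_1}(r))\,dr\le2$. By Lemma~\ref{finite}(ii), $\|f_1\|_{\RR_0}\le1$, and \eqref{split} gives $\|f\|_{\RR_0}\le2$.

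Now let $m\ge1$. Since $k_1\notin L^1$, every decreasing $g\in X$ has the form $\int_0^\infty\chi_{(0,u)}\,d\nu(u)$. By dominated convergence, $G_g(t)/t=\int\kappa(u/t)\,d\nu(u)\to0$ as $t\to\infty$. So $f^*(\infty)=0$ for all $f\in\RR_0$. For $X=\Lambda_\kappa$ we have $N(W_u)\le1$ for all $u$. Letting $u\to\infty$ shows that the constant function $1$ belongs to $\RR$.

It remains to prove sharpness. Let $g(s)=2^{-n-m-1}s^{-1/2}$, so that $G_g(t)=\sqrt t$.

Suppose first that $n\ge1$. Put
$$
e_j=\frac{\chi_{(0,1/j)}}{\kappa(1/j)},\qquad v_j=g\chi_{(0,j)},\qquad g_j=e_j+v_j.
$$
Then $G_{e_j}(1)=1$, $\|e_j\|_1\to0$ and $G_{g_j}(t)\to1+\sqrt t$. Let $X$ be given by Lemma~\ref{space}. For $0<a<1$, the function $f_a=Tg+a^{-1}\chi_{(0,a)}$ satisfies $\|f_a\|_\RR\le1$ and $f_a(\infty)=0$.

We test against $h=\min\{k_a,L\}+\tau^{-1/2}k_\tau$, with $L,\tau>1$. We have
$$
\int hg_j\le\min\{1,L\|e_j\|_1\}+\sqrt a+\frac{G_{e_j}(\tau)}{\sqrt\tau}+\frac{G_{v_j}(\tau)}{\sqrt\tau}.
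$$
By \eqref{large}, the third term tends to $0$ as $\tau\to\infty$, uniformly in $j$. The fourth is at most $1$, and tends to $0$ for each fixed $j$. Treating separately $j\le J$ and $j>J$, and then letting $J\to\infty$, we get
$$
\limsup_{\tau\to\infty}\|h\|_{X'}\le1+\sqrt a.
$$
Let $v\in X$ be decreasing, with $f_a\prec Tv$. Then $G_v(\tau)\ge\sqrt\tau$ and $G_v(a)\ge1+\sqrt a$. In the inequality $\int vh\le\|v\|_X\|h\|_{X'}$, let $\tau\to\infty$ and then $L\to\infty$. This gives
$$
2+\sqrt a\le G_v(a)+1\le(1+\sqrt a)\|v\|_X.
$$
Thus $\|f_a\|_{\RR_0}\ge(2+\sqrt a)/(1+\sqrt a)$, which tends to $2$ as $a\to0$.

If $n=0$, we interchange the roles of $0$ and $\infty$. For $s\ge1\ge t$ we have $k_t(s)\le Ct\log^m(e/t)k_1(s)$. Together with \eqref{kappa}, this yields
$$
G_v(t)\le Ct\log^m(e/t)\big(G_v(1)+\|v\|_\infty\big),\qquad t\le1,
$$
which replaces \eqref{large}. Take $e_j=\chi_{(0,j)}/\kappa(j)$ and $v_j=\min\{g,j\}$, so that $G_{g_j}(t)\to t+\sqrt t$. For $a>1$, take $f_a=Tg+\chi_{(0,a)}$ and $h=a^{-1}k_a\chi_{(0,L)}+\tau^{-1/2}k_\tau$. The contribution of $e_j$ to the first summand of $h$ is at most $1$, and tends to $0$ as $j\to\infty$. The same argument, now with $\tau\to0$, gives $\|f_a\|_\RR\le1$ and $\|f_a\|_{\RR_0}\ge(2+a^{-1/2})/(1+a^{-1/2})$. Let $a\to\infty$.
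\end{proof}

\section{Optimal range without monotonicity}\label{sec5}

We now ask whether $\RR_0$ remains optimal among all r.i.\ Riesz-Fischer spaces. Let $D_sf(t)=s^{-1}f(t/s)$, and note that $D_sf\prec f$ for $s\ge1$.

For decreasing $x,y\in L^1+L^\infty$, write $y\lhd x$ if there is $s\in\mathbb N$ such that $\int_{sa}^by\le\int_a^bx$ whenever $0\le sa<b$. Kalton and Sukochev \cite[Theorem 6.3]{KS} (see also \cite[Theorem 9]{SZ}) proved that, in this case, $(1-\varepsilon)y$ lies in the convex hull of $\{z:z^*\le x\}$ for every $0<\varepsilon<1$. Consequently,
\begin{equation}\label{ks}
y\lhd x\quad\Longrightarrow\quad\|y\|_Y\le\|x\|_Y
\end{equation}
in every r.i.\ Riesz-Fischer space $Y$.

The condition $\|D_sf\|\to0$, and the idea of splitting and averaging according to the doubling of $\int_0^tf^*$, come from the study of orbits and traces in symmetric spaces \cite{BM,KSZ,SZ}. We use the following form of the splitting.

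\begin{lemma}\label{cut}
Let $x\in L^1+L^\infty$ be decreasing, let $f\prec x$, and let $s\ge2$ be an integer. Then $f^*=f_1+f_2$, with $f_1,f_2$ decreasing, $f_1\lhd4x$ and $f_2\prec2D_sx$.
\end{lemma}

\begin{proof}
Put $H(t)=\int_0^tx$ and $\Omega=\{t>0:H(t)>2H(t/s)\}$. Write $f^*(t)=f^*(\infty)+\nu((t,\infty))$, with $\nu$ a positive measure, and define
$$
f_1(t)=f^*(\infty)+\nu((t,\infty)\cap\Omega),\qquad f_2(t)=\nu((t,\infty)\setminus\Omega).
$$
Off $\Omega$ we have $\int_0^tf_2\le H(t)\le2H(t/s)$. On each component of the open set $\Omega$ the left-hand side is affine, and it is constant if the component is unbounded. Since $H$ is concave and increasing, the inequality $\int_0^tf_2\le2H(t/s)$ holds everywhere. That is, $f_2\prec2D_sx$.

Let $E$ be the closure of $\Omega$ in $(0,\infty)$. For $u\in E$,
\begin{equation}\label{good}
\int_0^uf_1\le H(u)\le2\int_{u/s}^ux.
\end{equation}
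Given $0\le sa<b$, let $u$ be the largest point of $\{sa\}\cup(E\cap[sa,b])$. By \eqref{good}, $\int_{sa}^uf_1\le2\int_a^bx$. If $u<b$, let $v=\inf(E\cap(b,\infty))\in(b,\infty]$. Then $f_1$ takes a constant value $\beta$ on $(u,v)$. If $v<\infty$, \eqref{good} gives
$$
\beta\le\frac2v\int_a^vx\le\frac2{b-a}\int_a^bx.
$$
If $v=\infty$, the last bound also holds, since $\beta=f^*(\infty)\le x(\infty)$. Hence $\int_u^bf_1\le2\int_a^bx$, and $f_1\lhd4x$.
\end{proof}

\begin{theorem}\label{nomono}
Let $T$ be of class $\mathcal H$ and let $X$ be admissible. Consider the conditions:
\begin{enumerate}[(i)]
\item $\RR[T,X]_0\subset Y$ for every r.i.\ Riesz-Fischer space $Y$ such that $T:X\to Y$ is bounded.
\item $\lim_{s\to\infty}\|D_sf\|_{\RR[T,X]_0}=0$ for every $f\in\RR[T,X]_0$.
\end{enumerate}
Then (ii) implies (i). If $T=S^n(S')^m$ with $n\ge1$, the two conditions are equivalent. If $T=S$, they are also equivalent to:
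\begin{enumerate}
\item[(iii)] $X$ is dense in $\RR[S,X]$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(ii)\Rightarrow(i)$ Let $\|f\|_{\RR_0}<1$, and take a decreasing $g$ with $\|g\|_X<1$ and $f\prec Tg$. Choose an integer $s\ge2$ with $\|2D_sTg\|_{\RR_0}<1/2$. By Lemma~\ref{cut} and \eqref{ks},
$$
f^*=f_1+f_2,\qquad\|f_1\|_Y\le4\|T\|_{X\to Y},\qquad\|f_2\|_{\RR_0}<1/2.
$$
Repeat the argument with $2f_2$ in place of $f$, and so on. This produces a series that converges absolutely in $Y$, and converges to $f^*$ in $\RR_0$. Hence $f\in Y$.

$(i)\Rightarrow(ii)$ Write $T=SU$, where $U=S^{n-1}(S')^m$. Let $Y$ be the set of those $f\in\RR_0$ with the following property: for every $\varepsilon>0$ there are decreasing $g\in X$ and $r\in\RR_0$ such that
$$
f^*\le Tg+r,\qquad\|r\|_{\RR_0}<\varepsilon.
$$
Recall that $(f_1+f_2)^*\le2D_2f_1^*+2D_2f_2^*$. The operator $D_2$ commutes with $T$ and is bounded on $X$ and on $\RR_0$. Hence $Y$ is a closed linear subspace of $\RR_0$. For $g\in X$ we have $|Tg|\le S(Ug)^*\le Tg^*$, so $T$ maps $X$ into $Y$. Thus $Y$, with the norm of $\RR_0$, is an r.i.\ Riesz-Fischer space, and (i) gives $Y=\RR_0$.

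Let $0\ne f\in\RR_0$ and $F(t)=\int_0^tf^*$. For the integers $j$ with $2^j<F(\infty)$, define $t_j$ by $F(t_j)=2^j$. Let $\tilde f$ be equal to the mean of $f^*$ on each interval $(t_{j-1},t_j)$, and to zero elsewhere. Then $\tilde f$ is decreasing and $\tilde f\prec f$, so $\tilde f\le SUg+r$ with $g$ and $r$ as above. Letting $t\uparrow t_j$, we get
$$
2^{j-1}\le t_j\tilde f(t_j^-)\le\int_0^{t_j}(Ug+r).
$$
If $j$ is the largest index with $t_j\le t$, then $F(t)\le2^{j+1}$. Therefore
\begin{equation}\label{approx}
f\prec4(Ug+r).
\end{equation}
On the other hand, for $s>1$,
$$
\int_0^tSUg\ge\int_{t/s}^t\Big(\int_0^yUg\Big)\frac{dy}y\ge\log s\int_0^{t/s}Ug,
$$
which gives
\begin{equation}\label{logs}
\|D_sUg\|_{\RR_0}\le\frac{\|g\|_X}{\log s}.
\end{equation}
By \eqref{approx} and \eqref{logs}, $\limsup_{s\to\infty}\|D_sf\|_{\RR_0}\le4\varepsilon$. This proves (ii).

Finally, let $T=S$. Then $U$ is the identity, and $\RR=\RR_0$ by Theorem~\ref{hardy}. If (i) holds, \eqref{approx} and Calder\'on's theorem \cite[Theorem III.2.10]{BS} give $f=4Ag+4Ar$, where $A$ is a linear contraction of both $L^1$ and $L^\infty$. Since $Ag\in X$ and $\|Ar\|_{\RR_0}<\varepsilon$, we obtain (iii). Conversely, (iii) and \eqref{logs} imply (ii), because $D_s$ is a contraction of $\RR_0$ for $s\ge1$.
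\end{proof}

The implication $(i)\Rightarrow(ii)$ does not extend to the whole class $\mathcal H$, as the identity on $L^1$ shows.

\begin{corollary}\label{lor}
Let $T=S^n(S')^m$ with $n\ge1$. The conditions of Theorem~\ref{nomono} fail for every admissible $X\subset L^1$. For an admissible Lorentz space $\Lambda_\varphi$, they hold if and only if $\lim_{t\to\infty}\varphi(t)/t=0$.
\end{corollary}

\begin{proof}
If $X\subset L^1$, then \eqref{large} gives $\limsup_{t\to\infty}(\log t)^{-n}\int_0^tf^*\le C\|f\|_{\RR_0}$. For $f=D_sT\chi_{(0,1)}$, the left-hand side equals $1/n!$ for every $s$, by \eqref{kappa}. So (ii) fails. This covers $\Lambda_\varphi$ when $\varphi(t)/t$ does not tend to $0$.

If $\varphi(t)/t\to0$, then $\|D_sg\|_{\Lambda_\varphi}=\int_0^\infty s^{-1}\varphi(s\lambda_g(r))\,dr\to0$ for $g\in\Lambda_\varphi$, by dominated convergence. Since $f\prec Tg$ implies $D_sf\prec TD_sg$, condition (ii) holds.
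\end{proof}

\begin{remark}
By \cite[Theorems III.3.8 and III.4.8, Proposition III.4.10]{BS}, the Hardy-Littlewood maximal operator has the same r.i.\ Riesz-Fischer targets as $S$, and the Hilbert transform has the same ones as $SS'$. So Theorems~\ref{hardy} and \ref{nomono} apply to both. For example, if $\Lambda_\varphi$ is admissible for $SS'$ and $\varphi(t)/t\to0$ at infinity, the smallest symmetric Banach range of the Hilbert transform on $\Lambda_\varphi$ is $\{f\in\RR[SS',\Lambda_\varphi]:f^*(\infty)=0\}$. The integral condition of \cite{STZ2}, under which this range is again a Lorentz space, is not needed for this description.
\end{remark}

\section{Optimal domains and the spaces $R(X)$}\label{sec6}

In this section $T=S$. If $Y$ is an r.i.\ space containing $1/(1+s)$, the optimal r.i.\ domain of $S$ into $Y$ has norm $\|Sf^*\|_Y$ \cite[Theorem 5.1]{ST}. The restricted type space $R(Y)$ is the Lorentz space of the function
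$$
t\mapsto\Big\|\frac1{1+\cdot/t}\Big\|_Y\approx\|S\chi_{(0,t)}\|_Y.
$$
For admissible $X$, let $\mathcal D_X$ be the optimal domain into $\RR[S,X]$. It always contains $X$. Theorem~\ref{hardy} immediately gives a description of this space that involves no duality.

\begin{corollary}\label{DX}
For every admissible $X$,
$$
\|f\|_{\mathcal D_X}\le\inf\{\|g\|_X:S^2f^*\le S^2g^*\}\le2\|f\|_{\mathcal D_X}.
$$
In particular, $\mathcal D_X=X$ if and only if $g\in X$ and $S^2f^*\le S^2g^*$ imply $f\in X$.
\end{corollary}

A Lorentz space $\Lambda_\varphi$ is admissible exactly when
\begin{equation}\label{logc}
\varphi(t)\gtrsim t\log(1+1/t).
\end{equation}
By \cite[Theorem 4.5]{ST2}, the equation $R(Y)=\Lambda_\varphi$ has a solution among Marcinkiewicz spaces if and only if $\varphi(t)\approx t\sup_kb_k\log(1+a_k/t)$ for some positive sequences $(a_k)$ and $(b_k)$. For general $Y$, the implicit conditions of \cite[Theorem 6.1]{ST} can be replaced by the following one.

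\begin{theorem}\label{convex}
Let $\varphi$ be a quasiconcave function satisfying \eqref{logc}. The following are equivalent:
\begin{enumerate}[(i)]
\item $\mathcal D_{\Lambda_\varphi}=\Lambda_\varphi$.
\item $\Lambda_\varphi=R(Y)$ for some r.i.\ space $Y$.
\item $\Phi(x)=e^x\varphi(e^{-x})$ is equivalent to a convex function on $\mathbb R$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$ For $Y=\RR[S,\Lambda_\varphi]$ we have $\|S\chi_{(0,t)}\|_Y=\|\chi_{(0,t)}\|_{\mathcal D_{\Lambda_\varphi}}\approx\varphi(t)$.

$(ii)\Rightarrow(iii)$ Let $\omega(y)=e^y$ for $y\le0$, and $\omega(y)=1+y$ for $y\ge0$. This function is convex. For $t=e^{-x}$,
$$
\frac1t\int_0^uS\chi_{(0,t)}=\omega(x+\log u).
$$
Hence $t^{-1}\int hS\chi_{(0,t)}$ is convex in $x$ for every decreasing simple $h$. Taking the supremum over those $h$ with $\|h\|_{Y'}\le1$, we see that $t^{-1}\|S\chi_{(0,t)}\|_Y$ is convex in $x$. By (ii), this function is equivalent to $\Phi$.

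$(iii)\Rightarrow(i)$ The function $\Phi$ is increasing and unbounded, and $\Phi(x+r)\le e^r\Phi(x)$ for $r\ge0$. Let $\Psi\approx\Phi$ be convex. Replacing $\Psi$ by $\int_0^1\Psi(\cdot+r)\,dr$, we may assume that it is of class $C^1$. It is increasing, since it is bounded at $-\infty$. Put
$$
c=\Psi(-\infty),\qquad p(x)=\sup_{r\ge0}e^{-r}\Psi'(x+r)>0.
$$
As $\Psi'(y)\le\Psi(y+1)$, we have $p\lesssim\Phi$. The function $p$ is increasing, and $e^{-x}p(x)=\sup_{y\ge x}e^{-y}\Psi'(y)$ is decreasing. So $p$ is locally Lipschitz. On the open set $\{p>\Psi'\}$ the function $e^{-x}p(x)$ is locally constant, that is, $p=p'$. Therefore $\Psi'\le p\le\Psi'+p'$ almost everywhere, and
$$
\Psi(x)\le c+\int_{-\infty}^xp\le\Psi(x)+p(x)\lesssim\Phi(x).
$$

Let $\theta$ be the least concave majorant of the quasiconcave function $t\,p(\log(1/t))$. The last estimate reads
$$
\varphi(t)\approx ct+t\int_t^\infty\frac{\theta(s)}{s^2}\,ds=ct+\|S\chi_{(0,t)}\|_{\Lambda_\theta}.
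$$
Lorentz norms are additive on decreasing functions. Passing through simple functions and using monotone convergence, we get
$$
\|f\|_{\Lambda_\varphi}\approx c\|f\|_1+\|Sf^*\|_{\Lambda_\theta},
$$
where the first term is absent if $c=0$. Now suppose that $S^2f^*\le S^2g^*$, that is, $Sf^*\prec Sg^*$. Then $\|Sf^*\|_{\Lambda_\theta}\le\|Sg^*\|_{\Lambda_\theta}$, and
$$
\|f\|_1=\lim_{t\to\infty}\frac1{\log t}\int_0^tSf^*\le\|g\|_1.
$$
Thus $\|f\|_{\Lambda_\varphi}\lesssim\|g\|_{\Lambda_\varphi}$, and Corollary~\ref{DX} gives (i).
\end{proof}

\begin{example}
Let
$$
E=\bigcup_{j\ge1}[j^3,j^3+j],\qquad\Phi(x)=\exp|E\cap(-\infty,x)|,\qquad\varphi(t)=t\,\Phi(\log(1/t)).
$$
Since $0\le(\log\Phi)'\le1$, the function $\varphi$ is quasiconcave. It satisfies \eqref{logc}, because $\Phi\ge1$ everywhere and $\Phi\ge e^{j(j-1)/2}$ on $[j^3,(j+1)^3]$.

Suppose that $\Phi$ is equivalent to a convex function. Comparing its values at $j^3$, $j^3+j$ and $(j+1)^3$, we get
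$$
\Phi(j^3+j)\lesssim\Phi(j^3)+\frac1{3j}\Phi((j+1)^3)=\Big(e^{-j}+\frac1{3j}\Big)\Phi(j^3+j),
$$
which is false for large $j$. By Theorem~\ref{convex}, $\mathcal D_{\Lambda_\varphi}\ne\Lambda_\varphi$, and there is no r.i.\ space $Y$ with $R(Y)=\Lambda_\varphi$.
\end{example}

\end{document}
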